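# Polish groups with no representations on Banach spaces not containing ℓ₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasner and Megrelishvili asked whether every Polish group embeds in the isometry group of a Banach space not containing $\ell_1$. We show that the answer is no. There is a nontrivial monothetic Polish group with no nontrivial weakly continuous representation on any such space, and the isometry group of the Urysohn space has the same property. We determine which abelian groups admit such a topology. We also separate the reflexive, Asplund and Rosenthal levels of representability by monothetic groups.

## 1. Introduction

Banach spaces are real. A space is *Asplund* if its separable subspaces have separable duals. It is *Rosenthal* if it contains no *$\ell_1$-sequence*, that is, no sequence equivalent to the unit vector basis of $\ell_1$. Thus
$$\text{Hilbert}\subset\text{reflexive}\subset\text{Asplund}\subset\text{Rosenthal}\subset\text{Banach}.\tag{1}$$

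A *representation* of a topological group $G$ on $E$ is a homomorphism $\pi:G\to GL(E)$ whose *coefficients* $g\mapsto\xi(\pi(g)v)$, for $v\in E$ and $\xi\in E^*$, are continuous. We do not assume that $\pi$ is bounded. For a class $\mathcal K$ of Banach spaces, call $G$

- *$\mathcal K$-trivial* if all its representations on spaces in $\mathcal K$ are trivial;
- *$\mathcal K$-representable* if it embeds as a topological group in the linear isometry group of a space in $\mathcal K$, with the strong operator topology.

Let $\mathrm{RUC}(G)$ be the space of bounded continuous $f:G\to\mathbb R$ for which $g\mapsto f(g^{-1}\,\cdot)$ is norm continuous. Such an $f$ is *tame* if its orbit contains no $\ell_1$-sequence. Weakly almost periodic functions are tame.

Every Hausdorff group is Banach representable. Glasner and Megrelishvili asked the following, where $\mathbb U$ is the Urysohn space.

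**Question** [GM13, Question 7.10]. Is every Polish group Rosenthal representable? Equivalently, is this true of $\mathrm{Homeo}([0,1]^{\mathbb N})$ or $\mathrm{Iso}(\mathbb U)$?

Related problems are whether a nontrivial *abelian* group can be reflexively trivial, and whether Asplund representability implies reflexive representability. For this circle of questions see [Me07, GM14].

### Previous results

- Herer and Christensen [HC] found abelian groups without nontrivial unitary representations, and Banaszczyk [Ba] found Hilbert-trivial monothetic groups. Glasner and Weiss [GW] showed that one of Banaszczyk's groups is reflexively representable.
- Codenotti and Lupini [CL] recently proved that Niemiec's universal abelian groups $\mathbb G_r(N)$ are Hilbert-trivial.
- The additive groups of $c_0$ and of Tsirelson's space are not reflexively representable [FG, BBF]. They are far from reflexively trivial, since characters separate their points.
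- The group $\mathrm{Homeo}_+[0,1]$ has no nontrivial continuous isometric representation on a reflexive space [Me01], or even on an Asplund space [GM08]. However, it is Rosenthal representable [GM13].
- For the Urysohn sphere $\mathbb U_1$, Ibarlucía [Ib] proved that a tame function on $\mathrm{Iso}(\mathbb U_1)$ is constant if it is also *left* uniformly continuous.

### New results

Call $G$ **$\ell_1$-exotic** if, in every representation of $G$ on any Banach space, the orbit of every non-fixed vector contains an $\ell_1$-sequence. Such a group is Rosenthal-trivial. Applying the definition to $\mathrm{RUC}(G)$ shows that all its tame functions are constant.

**Theorem A.** *There are nontrivial monothetic Polish groups $G_1,G_2,G_3$ such that:*

1. *$G_1$ is reflexively trivial and Asplund representable;*
2. *$G_2$ is Asplund-trivial and Rosenthal representable;*
3. *$G_3$ is $\ell_1$-exotic, and hence Rosenthal-trivial.*

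This answers all three questions. Together with [GW], it shows that for every inclusion in (1), some nontrivial monothetic Polish group is representable on the larger class and trivial on the smaller one.

A group is *minimally almost periodic* if all its continuous homomorphisms to compact groups are trivial.

**Theorem B.** *For an abelian group $G$ of any cardinality, the following are equivalent:*

1. *$G$ admits a minimally almost periodic Hausdorff group topology;*
2. *for every $m\ge1$, the group $mG$ is trivial or infinite;*
3. *$G$ admits a metrizable $\ell_1$-exotic group topology.*

The equivalence of the first two conditions is due to Dikranjan and Shakhmatov [DS]. The third condition is new, and our proof does not use their theorem.

**Theorem C.** *The groups $\mathrm{Iso}(\mathbb U)$, $\mathrm{Iso}(\mathbb U_1)$ and $\mathbb G_r(N)$, for $r\in\{1,\infty\}$ and $N\in\{0,2,3,\dots\}$, are $\ell_1$-exotic. The group $\mathrm{Homeo}([0,1]^{\mathbb N})$ is not Rosenthal representable.*

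This removes the extra hypothesis from Ibarlucía's theorem. It also extends the theorem of Codenotti and Lupini from Hilbert spaces to all Rosenthal spaces.

### Method and credit

The starting point is an idea of Shakhmatov and Yañez [SY, Lemma 8.6]. To build topologies with the small subgroup generating property, they write a given element as $g=g_0+g_1+\dots+g_k$, with $g_1,\dots,g_k$ sufficiently independent, and declare the pieces small. They choose $k$ so large that every short sum misses some index. Hence no short relation damages the topology built so far.

Small subgroups alone do not exclude even unitary representations. We therefore replace each $g_j$ by an infinite family, and use two sets $A,B$ of $k$-tuples. Sums over $A$ are declared close to $0$, and sums over $B$ close to $g$. The missed-index argument shows that this is consistent (Lemma 2). On the other hand, coefficients of the relevant representations cannot separate $A$ from $B$ (Lemma 1).

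Several other ideas are borrowed. Order patterns as an obstruction to reflexivity go back to Grothendieck's double limit criterion; compare [KM, Ka]. Rapidly growing sequences were used to topologize abelian groups in [AHK]. Passing to a quotient by a discrete subgroup and truncating the metric follows [Ba, GW]. Section 5 uses the viewpoint of uniformly separable spaces of types [KM, HM].

## 2. Patterns that representations cannot separate

A **$k$-pattern** consists of disjoint countably infinite sets $V_1,\dots,V_k$ and nonempty sets $A,B\subseteq V_1\times\dots\times V_k$ such that
$$\text{any }a\in A\text{ and }b\in B\text{ agree in at most one coordinate.}\tag{2}$$
Write $V=\bigcup_jV_j$. We use three kinds of patterns.

- **$\mathcal Z_k$.** Here $V_j=\{j\}\times\mathbb Z$. The tuple $((1,q_1),\dots,(k,q_k))$ is in $A$ if $q_1<\dots<q_k$, and in $B$ if $q_1>\dots>q_k$.
- **$\mathcal Q_k$.** The same, with $\mathbb Q$ in place of $\mathbb Z$.
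- **$\mathcal R_k$.** Label each $u\in V_j$ with a finite set $\Gamma(u)\subseteq\bigcup_{i<j}V_i$, so that every such finite set labels infinitely many elements of $V_j$. A tuple $(u_1,\dots,u_k)$ is in $A$ if $u_i\in\Gamma(u_j)$ for all $i<j$. It is in $B$ if $u_i\notin\Gamma(u_j)$ for all $i<j$.

Condition (2) is clear in each case. For a family $(x_u)_{u\in V}$ in an abelian group and a tuple $a$, put $x_a=x_{a_1}+\dots+x_{a_k}$.

We use Rosenthal's theorem [Ro]: a bounded sequence in a Banach space has a subsequence that is either weakly Cauchy or an $\ell_1$-sequence.

**Lemma 1.** *Let $K$ be an abelian group and $\pi:K\to GL(E)$ a homomorphism. Let $(x_u)_{u\in V}$ be a family in $K$ with $C=\sup_u\|\pi(x_u)\|<\infty$. Fix $v\in E$ and $\xi\in E^*$, and put $f(y)=\xi(\pi(y)v)$. Assume one of the following:*

*(a) the pattern is $\mathcal Z_k$ and $E$ is reflexive;*

*(b) the pattern is $\mathcal Q_k$ and $E$ is Asplund;*

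*(c) the pattern is $\mathcal R_k$ and $\pi(K)v$ contains no $\ell_1$-sequence.*

*Then the sets $Y_A=\overline{\{f(x_a):a\in A\}}$ and $Y_B=\overline{\{f(x_b):b\in B\}}$ intersect.*

*Proof.* We may assume that the $x_u$ generate $K$ and that $E$ is the closed span of $\pi(K)v$. Then $E$ is separable.

Let $\Omega$ be the set of operators on $E^*$ of norm at most $C$. Give it the weakest topology making the maps $T\mapsto(T\eta)(v')$ continuous, for $\eta\in E^*$ and $v'\in E$. Then $\Omega$ is compact. In cases (a) and (b) it is metrizable, since $E^*$ is separable. Put $T_u=\pi(x_u)^*\in\Omega$.

Suppose that for each $j$ we have a sequence $(u^j_n)_n$ in $V_j$ with $T_{u^j_n}\to P_j$. Evaluating the limits from the inside out gives
$$\lim_{n_1}\cdots\lim_{n_k}f\big(x_{u^1_{n_1}}+\dots+x_{u^k_{n_k}}\big)=(P_1\cdots P_k\xi)(v).\tag{3}$$
Say that the sequences *lead into $A$* if $(u^1_{n_1},\dots,u^k_{n_k})\in A$ whenever each $n_j$ is large enough in terms of $n_1,\dots,n_{j-1}$. In that case the number (3) lies in $Y_A$. The same holds for $B$.

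(a) Choose $u^j_n=(j,q^j_n)$ with $q^j_n\to+\infty$ and $T_{u^j_n}\to P_j$. These sequences lead into $A$. Taking the limits in the opposite order shows that $(P_k\cdots P_1\xi)(v)\in Y_B$.

Since $E$ is reflexive, our topology is the weak operator topology, in which multiplication is separately continuous. The $T_u$ commute, so the $P_j$ commute. Thus the two numbers are equal.

(b) For $r\in\mathbb R$, let $C_j^-(r)$ and $C_j^+(r)$ be the sets of cluster points of $T_{(j,q)}$ as the rational $q$ tends to $r$ strictly from the left and from the right, respectively. Both are nonempty.

We claim that $C_j^-(r)\subseteq C_j^+(r)$ for all but countably many $r$. This is W. H. Young's classical argument. If $P\in C_j^-(r)\setminus C_j^+(r)$, there are a set $O\ni P$ from a fixed countable base of $\Omega$ and a rational $s>r$ such that $T_{(j,q)}\notin O$ for $r<q<s$. Then
$$r=\sup\{q<s:T_{(j,q)}\in O\},$$
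so $r$ is determined by $(j,O,s)$. This proves the claim.

Choose $r$ and operators $P_j\in C_j^-(r)\cap C_j^+(r)$ for $j=1,\dots,k$. Sequences tending to $r$ from the left lead into $A$, and sequences tending to $r$ from the right lead into $B$. Hence $(P_1\cdots P_k\xi)(v)\in Y_A\cap Y_B$.

(c) We choose sequences of distinct elements by recursion on $j$. Given the sequences for $i<j$, choose distinct $y_0,y_1,\ldots\in V_j$ with
$$\Gamma(y_m)=\{u^i_{2n}:i<j,\ n\le m\}.$$
By Rosenthal's theorem, $(y_m)$ has a subsequence $(u^j_n)_n$ for which $\pi(x_{u^j_n})v$ is weakly Cauchy.

Since $K$ is abelian, $\pi(x_{u^j_n})v'$ is weakly Cauchy for every $v'\in\pi(K)v$. By linearity and the bound $C$, the same holds for every $v'\in E$. Thus $T_{u^j_n}$ converges to some $P_j$.

Fix $i<j$ and $n$. If $n$ is even, then $u^i_n\in\Gamma(u^j_{n'})$ for all large $n'$. If $n$ is odd, this holds for no $n'$. So the even subsequences lead into $A$, and the odd subsequences lead into $B$. Both give the same value in (3). ∎

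## 3. There are no short relations

Let $R$ be $\mathbb Z$ or $\mathbb Z/N\mathbb Z$ with $N\ge2$. For a $k$-pattern $\mathcal P$, let $M(\mathcal P)$ be the free $R$-module with basis $\{e_u:u\in V\}\cup\{e_*\}$. Its *letters* are
$$e_u\ \ (u\in V),\qquad e_a\ \ (a\in A),\qquad e_b-e_*\ \ (b\in B).$$
They generate $M(\mathcal P)$ as a group. Let $\ell(w)$ be the least number of terms in an expression of $w$ as a signed sum of letters. Every coordinate of $w$ is represented by an integer of absolute value at most $\ell(w)$.

**Lemma 2.** *If $w\in Re_*$ and $\ell(w)+\ell(w)^2<k$, then $w=0$.*

*Proof.* Write $w$ as a signed sum of $n=\ell(w)$ letters. Call an index $j$ *bad* if a letter $e_u$ with $u\in V_j$ occurs, or if letters $e_a$ and $e_b-e_*$ with $a_j=b_j$ occur. By (2), at most $n+n^2<k$ indices are bad.

Fix an index $j$ that is not bad, and let $W=\{b_j:e_b-e_*\text{ occurs}\}$. Define an $R$-linear form $\lambda$ by giving it the value $1$ on $e_*$ and on $e_u$ for $u\in W$, and the value $0$ on the other basis elements. Then $\lambda$ vanishes on every letter that occurs. Hence $w=\lambda(w)e_*=0$. ∎

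## 4. The metrics

Call an infinite abelian group $K$ **uniform** if, for each integer $c$, either $cK=0$ or $|cK|=|K|$. Examples are $\mathbb Z$ and the direct sums $(\mathbb Z/m\mathbb Z)^{(\alpha)}$ with $m\ge2$ and $\alpha$ infinite.

Fix a uniform group $K$ of cardinality $\kappa$, and put $R=\mathbb Z/\{c:cK=0\}$.

**Lemma 3.** *If $D\subseteq K$, $|D|<\kappa$ and $m\in\mathbb N$, there is $z\in K$ such that $cz\notin D$ whenever $|c|\le m$ and $cK\ne0$.*

*Proof.* Otherwise $K$ is covered by $\mu<\kappa$ cosets of finitely many subgroups $H_1,\dots,H_r$ of index $\kappa$, namely the kernels of the relevant multiplications. B. H. Neumann's argument shows that no such cover exists.

Take such a cover with $r$ minimal. Some coset of $H_r$ is unused, so it is covered by the cosets of $H_1,\dots,H_{r-1}$ in the cover. By translation, every coset of $H_r$ is covered by at most $\mu$ cosets of these subgroups. This gives a cover of $K$ by at most $\mu+\mu^2<\kappa$ cosets of $H_1,\dots,H_{r-1}$, a contradiction. ∎

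Fix one of the three kinds of patterns. Enumerate $K\times\{1,2,\dots\}$ as $(g_t,L_t)_{t<\kappa}$. Let $\mathcal P_t$ be the pattern of the chosen kind with $k=16L_t^2$. Denote its sets by $V^t,A^t,B^t$, and regard the $V^t$ as pairwise disjoint. Put
$$M=\bigoplus_{t<\kappa}M(\mathcal P_t),\qquad |z|_t=\frac{\ell(z)}{L_t}\quad(z\in M(\mathcal P_t)),\qquad \|w\|=\sum_t|w_t|_t.$$
Any choice of elements $x_u\in K$, for $u\in\bigcup_tV^t$, defines a surjective homomorphism
$$\phi:M\to K,\qquad \phi(e_u)=x_u,\qquad \phi(e_*^t)=g_t.$$

**Proposition 4.** *The $x_u$ can be chosen so that $\phi(w)\ne0$ whenever $0<\|w\|<4$.*

*Proof.* Suppose $0<\|w\|<4$, and let $t$ be the largest index with $w_t\ne0$. For every $s$ we have $\ell(w_s)<4L_s$, so the coordinates of $w_s$ are represented by integers of absolute value less than $4L_s$. By Lemma 2,
$$w\text{ has a nonzero coordinate at some }u\in V^t.\tag{4}$$
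We now make a choice of the $x_u$ that works for all such $w$.

*Case $\kappa>\aleph_0$.* Order each $V^t$ in type $\omega$. Choose the $x_u$ by recursion, first on $t$ and then along $V^t$. For $u\in V^t$, let $H_u$ be the subgroup generated by $\{g_s:s\le t\}$ and all previously chosen elements. Then $|H_u|<\kappa$. By Lemma 3, choose $x_u$ so that $cx_u\notin H_u$ whenever $|c|\le4L_t$ and $cK\ne0$.

Given $w$, take the last $u$ as in (4), with coordinate $c$. Then $\phi(w)\in cx_u+H_u$, so $\phi(w)\ne0$.

*Case $\kappa=\aleph_0$.* Write $K$ as an increasing union of finite sets $D_n$. By Lemma 3, choose $z_0,z_1,\dots$ so that
$$cz_n\notin D_n+\Big\{\sum_{i<n}c_iz_i:|c_i|\le n\Big\}\quad\text{whenever }|c|\le n,\ cK\ne0.\tag{5}$$
For each $t$, choose $m_t\ge\max_{s\le t}4L_s$ such that $D_{m_t}$ contains all sums $\sum_{s\le t}d_sg_s$ with $|d_s|\le4L_s$. Choose an injection $\nu:\bigcup_tV^t\to\mathbb N$ with $\nu(u)\ge m_t$ for $u\in V^t$. Set $x_u=z_{\nu(u)}$.

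Given $w$, let $n$ be the largest value of $\nu(u)$ over all $u$ at which $w$ has a nonzero coordinate. By (4), $n\ge m_t$. Therefore
$$\phi(w)=c_nz_n+\sum_{i<n}c_iz_i+\sum_{s\le t}d_sg_s,$$
where $c_nK\ne0$, all $|c_i|\le n$, and all $|d_s|\le4L_s$. By (5), this is nonzero. ∎

Fix such a choice and define
$$p(y)=\inf\{\|w\|:\phi(w)=y\},\qquad F(y)=\min\{1,p(y)\}.$$
The function $p$ is symmetric and subadditive. If $\|w\|\le3$, then every other preimage of $\phi(w)$ has norm at least $1$. Hence
$$F(\phi(w))=\min\{1,\|w\|\}\qquad\text{whenever }\|w\|\le3.\tag{6}$$
In particular, $p(y)=0$ only for $y=0$. So $p(y-y')$ is an invariant metric on $K$. By construction,
$$p(x_u),\ p(x_a),\ p(x_b-g_t)\le1/L_t\qquad(u\in V^t,\ a\in A^t,\ b\in B^t).\tag{7}$$

**Proposition 5.** *The group $(K,p)$ is reflexively trivial for patterns of kind $\mathcal Z$, Asplund-trivial for kind $\mathcal Q$, and $\ell_1$-exotic for kind $\mathcal R$.*

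*Proof.* Let $\pi$ be a representation on $E$, and let $v\in E$. Assume, respectively, that $E$ is reflexive, that $E$ is Asplund, or that $\pi(K)v$ contains no $\ell_1$-sequence. We show that $v$ is fixed.

First, $\pi$ is bounded on a neighbourhood of $0$. Otherwise there are $y_n\to0$ with $\|\pi(y_n)\|\to\infty$. But $\pi(y_n)v'\to v'$ weakly for every $v'\in E$, which contradicts the uniform boundedness principle.

Fix $g\in K$, $\xi\in E^*$ and $\varepsilon>0$, and put $f(y)=\xi(\pi(y)v)$. Choose $L$ so large that, on the ball $p(y)\le1/L$, the representation is bounded and
$$|f(y)-f(0)|\le\varepsilon,\qquad |f(g+y)-f(g)|\le\varepsilon.$$
Take $t$ with $(g_t,L_t)=(g,L)$. By (7), Lemma 1 applies to $(x_u)_{u\in V^t}$. Also by (7), every point of $Y_A$ is within $\varepsilon$ of $f(0)$, and every point of $Y_B$ is within $\varepsilon$ of $f(g)$. Thus $|f(g)-f(0)|\le2\varepsilon$. Since $\varepsilon$ and $\xi$ were arbitrary, $\pi(g)v=v$. ∎

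The stabilizer of a vector in a representation is a closed subgroup. This gives the following permanence property.

**Lemma 6.** *If continuous homomorphic images of $\ell_1$-exotic groups generate a dense subgroup of $G$, then $G$ is $\ell_1$-exotic. The same holds for $\mathcal K$-triviality.* ∎

Let $G_1,G_2,G_3$ be the completions of $(\mathbb Z,p)$ for patterns of kinds $\mathcal Z,\mathcal Q,\mathcal R$, respectively. They are infinite monothetic Polish groups. Proposition 5 and Lemma 6 prove all the triviality assertions in Theorem A. In particular, $G_3$ answers the question of Glasner and Megrelishvili.

## 5. Representing $G_1$ and $G_2$

A bounded sequence $(f_n)$ of real functions on a set is *independent* if there are $\alpha<\beta$ with the following property. For all disjoint finite sets $J,J'$ of indices, some point $y$ satisfies $f_n(y)<\alpha$ for $n\in J$ and $f_n(y)>\beta$ for $n\in J'$. By [Ro], a bounded family with no independent sequence contains no $\ell_1$-sequence for the supremum norm.

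We use the representation theorems for Asplund functions [Me03, GM06] and tame functions [GM12], in the following form. See also [GM13].

**Fact.** *Let $K$ be an abelian topological group and $F\in\mathrm{RUC}(K)$.*

*(a) If the pointwise closure of the set of translates of $F$ is separable in the supremum norm, then $F$ is a coefficient of a strongly continuous isometric representation on an Asplund space.*

*(b) If $F$ is tame, then $F$ is a coefficient of a strongly continuous isometric representation on a Rosenthal space.*

We verify these hypotheses for $F=\min\{1,p\}$, beginning with a single pattern.

**Lemma 7.** *(a) There is a countable set $\mathcal T$ of functions on $M(\mathcal Z_k)$ such that every $\ell$-bounded sequence in $M(\mathcal Z_k)$ has a subsequence $(w_n)$ for which $\ell(\,\cdot+w_n)$ converges pointwise to a member of $\mathcal T$.*

*(b) Every $\ell$-bounded sequence in $M(\mathcal Q_k)$ has a subsequence $(w_n)$ such that, for every $C$,*
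$$\sup_{\ell(z)\le C}\ \sum_n|\ell(z+w_{n+1})-\ell(z+w_n)|<\infty.\tag{8}$$

*Proof.* Let $I$ be $\mathbb Z$ or $\mathbb Q$. A *shape* is a map on some $I^m$ of the form
$$\sigma(q)=de_*+\sum_{i=1}^mc_ie_{(j_i,q_i)},$$
with $d,c_i,j_i$ fixed. For each $C$, finitely many shapes suffice to express all elements of length at most $C$.

The condition $\ell(\sigma(q))\le C$ is first-order definable in $(I,<)$. Indeed, there are finitely many choices for the signs and forms of at most $C$ letters. For each choice, we ask for parameters of those letters that satisfy the required monotonicity conditions and give the sum $\sigma(q)$. Whether the sum equals $\sigma(q)$ depends only on which of these parameters and the $q_i$ coincide.

Both $(\mathbb Z,<,q\mapsto q+1)$ and $(\mathbb Q,<)$ have quantifier elimination. Thus $\ell(\sigma(q))\le C$ is a finite Boolean combination of

- inequalities $q_i-q_{i'}\le h$ with $h\in\mathbb Z$, if $I=\mathbb Z$;
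- inequalities $q_i\le q_{i'}$, if $I=\mathbb Q$.

Given a bounded sequence, pass to a subsequence of the form $w_n=\sigma(q^n)$ with $\sigma$ fixed. If $z=\sigma'(q')$, then $z+w_n$ has a fixed shape, with parameters $(q',q^n)$, and its length is bounded in $n$.

(a) Pass to a subsequence along which every $q^n_i$ and every $q^n_i-q^n_{i'}$ converges in $\mathbb Z\cup\{\pm\infty\}$. Each inequality above, applied to $(q',q^n)$, then has an eventually constant truth value, determined by $q'$ and these limits. So $\ell(\,\cdot+w_n)$ converges pointwise to a function determined by $\sigma$ and these finitely many limits. There are countably many possibilities.

(b) Pass to a subsequence along which the order type of $q^n$ is constant and each $q^n_i$ is monotone in $n$. Each comparison between two entries of $(q',q^n)$ then changes its truth value at most once. So, for $\ell(z)\le C$, the number of changes of $\ell(z+w_n)$ is bounded independently of $z$. Each change has size at most $2\sup_n\ell(w_n)$. ∎

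Property (8) survives passing to a subsequence and adding finitely many terms. It can therefore be used in diagonal arguments.

**Proposition 8.** *If $K$ is countable and the patterns are of kind $\mathcal Z$, then the pointwise closure $X$ of the translates of $F$ is norm separable.*

*Proof.* Apart from the constant function $1$, the set $X$ is a countable union of translates of $X_0=\{\tau\in X:\tau(0)<1\}$. It suffices to treat $X_0$.

Let $\tau\in X_0$. Since $K$ is countable, $\tau=\lim_nF(\,\cdot+\phi(w_n))$ pointwise for a sequence with $\|w_n\|<1$. By Lemma 7(a) and diagonalization, we may assume that $\|w_n\|\to c$ and that, for every $t$,
$$|\cdot+\,w_{n,t}|_t\to\tau_t\quad\text{pointwise},$$
where $\tau_t$ belongs to a countable set depending only on $t$. Note that
$$\sum_t\tau_t(0)\le1,\qquad \big|\tau_t(z)-|z|_t\big|\le\tau_t(0).\tag{9}$$
Every $x\in M$ has finite support, so
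$$\theta(x):=\lim_n\|x+w_n\|=c+\sum_t\big(\tau_t(x_t)-\tau_t(0)\big).$$
For $c'\in\mathbb Q$ and $t_0\in\mathbb N$, consider the function
$$x\mapsto c'+\sum_{t\le t_0}\big(\tau_t(x_t)-\tau_t(0)\big)+\sum_{t>t_0}|x_t|_t.$$
By (9), its uniform distance from $\theta$ is at most $|c-c'|+2\sum_{t>t_0}\tau_t(0)$, which can be made arbitrarily small. As $\tau$ varies, only countably many such approximating functions occur. Hence the functions $\theta$ form a separable family for the uniform distance.

If $p(y)\ge2$, then $\tau(y)=1$. Otherwise $y=\phi(x)$ with $\|x\|<2$, and (6) gives $\tau(y)=\min\{1,\theta(x)\}$. So the distance between two members of $X_0$ is at most the uniform distance between the corresponding functions $\theta$. Thus $X_0$ is separable. ∎

**Proposition 9.** *If $K$ is countable and the patterns are of kind $\mathcal Q$, then $F$ is tame.*

*Proof.* Suppose $(F(\,\cdot+y_n))_{n\ge0}$ is independent, with constants $\alpha<\beta$. Necessarily $\beta<1$. After translating, we may assume $y_0=0$.

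Independence with $J=\{0,n\}$ gives $p(y_n)<2$. Write $y_n=\phi(w_n)$ with $\|w_n\|<2$. Pass to a subsequence, keeping $y_0$, such that $\|w_n\|$ converges and $(w_{n,t})_n$ satisfies (8) for every $t$. The subsequence is still independent.

For each $m$, apply independence with $J$ the even and $J'$ the odd integers in $[0,m]$. Since $0\in J$, the resulting point is $\phi(x^m)$ for some $x^m$ with $\|x^m\|<1$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and set
$$h_n=\lim_{m\to\mathcal U}\|x^m+w_n\|.$$
By (6), $h_n\le\alpha$ for even $n$ and $h_n\ge\beta$ for odd $n$.

We show that $(h_n)$ converges, which is a contradiction. Put
$$\Delta_t(n)=\lim_{m\to\mathcal U}\big(|x^m_t|_t+|w_{n,t}|_t-|x^m_t+w_{n,t}|_t\big).$$
For fixed $n$, the expression in parentheses vanishes for $t$ outside the finite support of $w_n$. Hence
$$h_n=\lim_{m\to\mathcal U}\|x^m\|+\|w_n\|-\sum_t\Delta_t(n).$$
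Apply (8) with $z=0$ and with $z=x^m_t$, whose length is at most $L_t$. It shows that $n\mapsto\Delta_t(n)$ has finite total variation, and so converges. Moreover,
$$0\le\Delta_t(n)\le2\lim_{m\to\mathcal U}|x^m_t|_t,$$
and these upper bounds have sum at most $2$. By dominated convergence, $(h_n)$ converges. ∎

**End of the proof of Theorem A.** The function $F$ is bounded and Lipschitz, so it belongs to $\mathrm{RUC}(\mathbb Z,p)$. By Propositions 8 and 9 and the Fact, it is a coefficient of a strongly continuous isometric representation $\pi$ of $(\mathbb Z,p)$. The space is Asplund for kind $\mathcal Z$ and Rosenthal for kind $\mathcal Q$.

Since $\|\pi(y)v-\pi(y')v\|=\|\pi(y-y')v-v\|$, the representation extends to a strongly continuous isometric representation of the completion. By continuity, $\min\{1,p\}$ is still a coefficient. If a net $\pi(g_i)$ converges strongly to the identity, it follows that $p(g_i)\to0$. Thus $\pi$ is a topological group embedding. ∎

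## 6. Proofs of Theorems B and C

**Proof of Theorem B.** Condition 3 implies condition 1 by the Peter–Weyl theorem. Condition 1 implies condition 2: if $mG$ is finite and nontrivial, then $x\mapsto mx$ is a nontrivial continuous homomorphism to a finite discrete group.

Assume condition 2, with $G\ne0$. We show that $G$ is a finite direct sum of uniform groups. By Proposition 5 and Lemma 6, the product topology then gives condition 3.

We use three standard facts about abelian groups [Fu, §§17, 26, 28]:

- a bounded group is a direct sum of cyclic groups;
- an infinite subgroup lies in a pure subgroup of the same cardinality;
- a pure subgroup is a direct summand if the quotient is a direct sum of cyclic groups.

Suppose $G$ is bounded. Write $G=\bigoplus_q(\mathbb Z/q\mathbb Z)^{(\alpha_q)}$, over finitely many prime powers $q$. Let $H=\bigoplus_q(\mathbb Z/q\mathbb Z)^{(\min\{\alpha_q,\aleph_0\})}$. The group $mH$ is trivial exactly when $mG$ is, and infinite exactly when $mG$ is. So the countable group $H$ is uniform. The required decomposition is
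$$G\cong H\oplus\bigoplus_{\alpha_q>\aleph_0}(\mathbb Z/q\mathbb Z)^{(\alpha_q)}.$$

Suppose $G$ is unbounded. Choose $m\ge1$ minimizing the infinite cardinal $\kappa=|mG|$. Take a pure subgroup $H\supseteq mG$ of cardinality $\kappa$. Since $G/H$ is bounded, $G=H\oplus C$ with $C$ bounded.

The group $C$ is the direct sum of a finite group $C_0$ and finitely many uniform groups $(\mathbb Z/q\mathbb Z)^{(\alpha)}$. Finally, $H\oplus C_0$ is uniform: it has cardinality $\kappa$, and $|nH|\ge|nmG|\ge\kappa$ for every $n\ge1$. ∎

**Proof of Theorem C.** Every Polish group embeds in $\mathrm{Homeo}([0,1]^{\mathbb N})$ [Us86]. In particular $G_3$ does, so this group is not Rosenthal representable.

The group $\mathrm{Iso}(\mathbb U_1)$ contains a copy of every Polish group and is topologically simple [Us08]. The conjugates of a copy of $G_3$ therefore generate a dense subgroup, and Lemma 6 applies.

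For $\mathrm{Iso}(\mathbb U)$, let $E$ be the closed span of the translates of $\min\{1,p\}$ in $\mathrm{RUC}(G_3)$. This is a separable Banach space on which $G_3$ acts continuously and nontrivially by linear isometries. By [Us90], every separable metric space $E$ embeds isometrically in $\mathbb U$ in such a way that its isometries extend through a continuous homomorphism $\mathrm{Iso}(E)\to\mathrm{Iso}(\mathbb U)$.

A nontrivial linear isometry has unbounded displacement. Hence the resulting image of $G_3$ in $\mathrm{Iso}(\mathbb U)$ contains an isometry of unbounded displacement. By Tent and Ziegler [TZ], the conjugates of any such isometry generate $\mathrm{Iso}(\mathbb U)$. Lemma 6 applies again.

For $\mathbb G_r(N)$, we use two results of Niemiec [Ni, Theorems 1.1 and 1.2(a)]:

- The elements of finite order are dense in $\mathbb G_r(N)$. If $N\ge2$, the exponent of the group divides $N$.
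- Let $K$ be a separable abelian group with an invariant metric bounded by $1$, of exponent dividing $N$ if $N\ge2$. Then every homomorphism from a finite subgroup of $K$ to $\mathbb G_r(N)$ extends to a continuous homomorphism on $K$.

Let $g\in\mathbb G_r(N)$ have finite order $m\ge2$. Give $K=(\mathbb Z/m\mathbb Z)^{(\aleph_0)}$ the $\ell_1$-exotic metric of Proposition 5, truncated at $1$. Map a cyclic subgroup of order $m$ onto $\langle g\rangle$, and extend this map to $K$. Thus every element of finite order lies in a continuous homomorphic image of an $\ell_1$-exotic group. Lemma 6 completes the proof. ∎
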